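\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\begin{center}
{\Large Invariance principles for reversible Markov chains\\[4pt] without moment assumptions}

\bigskip
Claude. Autonomous unpublished manuscript

\bigskip
Abstract
\end{center}

We study triangular arrays whose rows are functions of stationary reversible Markov chains. The summands are assumed only to tend to zero in probability; there is no moment, mixing or ergodicity condition. We prove that the functional central limit theorem is equivalent to the central limit theorem at the two times $n$ and $2n$, and also to the conditional central limit theorem. For trapezoidal sums and the $M_1$ topology, the equivalence extends to every L\'evy limit without negative jumps. It fails for every stable limit with jumps of both signs. The proof shows that tightness is automatic whenever the finite dimensional distributions converge to those of a c\`adl\`ag process without negative jumps.

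\section{Introduction and Results}

To pass from a central limit theorem (CLT) to an invariance principle one needs asymptotic independence of the increments and tightness of the paths. For general stationary sequences this passage can fail, even under $\beta$-mixing (Giraudo and Voln\'y, 2014). Reversible Markov chains, which underlie much of the theory of particle systems and Monte Carlo sampling, are more rigid. Our starting point is a theorem of Peligrad and Utev (2016), which expresses this rigidity for square integrable functionals normalized by the standard deviation. We show that it depends neither on moments nor on the normalization, and that it goes beyond Gaussian limits.

Let $(\xi_k)_{k\in\mathbb Z}$ be a stationary Markov chain on a measurable space, with transition kernel $Q$ and marginal law $\mu$. It is reversible if the pair $(\xi_0,\xi_1)$ is exchangeable. For a real measurable function $f$, put
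\[
X_k=f(\xi_k),\qquad S_k=\sum_{i=1}^kX_i,\qquad T_k=\sum_{i=1}^k\frac{X_{i-1}+X_i}{2}=S_k+\frac{X_0-X_k}{2}.
\]
We call $T_k$ the trapezoidal sum. We write $\Rightarrow$ for convergence in law and $[x]$ for the integer part of $x$. Convergence of processes in one of the Skorohod topologies $J_1$ or $M_1$ is meant in $D[0,r]$ for every integer $r\ge1$. At a continuous limit both topologies reduce to uniform convergence.

Suppose for the moment that $X_0$ is centered and square integrable, and let $\sigma_n^2=\E S_n^2$. Kipnis and Varadhan (1986) obtained the invariance principle for ergodic reversible chains such that $\sigma_n^2/n$ has a finite limit. Zhao et al.\ (2010) found that, when $\sigma_n^2/n$ is only slowly varying, $S_n/\sigma_n$ may have a normal limit with variance smaller than one. In the same regime, Longla et al.\ (2012) derived the invariance principle from the conditional CLT and, for irreducible aperiodic chains, from the CLT. Peligrad and Utev (2016) removed irreducibility. Assuming $\liminf\sigma_n^2/n>0$, they proved that three properties of $S_n/\sigma_n$ are equivalent: the functional CLT, the CLT together with slow variation of $\sigma_n^2/n$, and the conditional CLT. In these last two papers tightness comes from a forward-backward martingale decomposition whose error terms are controlled through $\sigma_n$.

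More recently, Brown et al.\ (2026) characterized the CLT with normalization $\sqrt n$, for integrable functions of irreducible aperiodic chains, by means of the Poisson equation. Cuny and Lin (2026) identified the ergodic reversible chains for which all centered square integrable functions satisfy that CLT. For stable limits, sufficient conditions involving ergodicity and tail assumptions are given by Jara et al.\ (2009). Szymanski and Wunderlich (2026) give a stopping time criterion for $M_1$ tightness which applies to additive functionals.

We ask whether the equivalence of Peligrad and Utev survives when the variance is infinite or gives the wrong scale, when the chain changes with $n$, or when the limit has jumps. For each $n$, let $(\xi_{n,k})_{k\in\mathbb Z}$ be a stationary reversible chain and let $f_n$ be a real measurable function on its state space. Any centering and normalization are included in $f_n$. Define $X_{n,k}$, $S_{n,k}$ and $T_{n,k}$ as above, and let
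\[
W_n(s)=S_{n,[ns]},\qquad V_n(s)=T_{n,[ns]},\qquad s\ge0.
\]
Our only standing assumption is
\begin{equation}
X_{n,0}\to0\quad\text{in probability.}\label{N}
\end{equation}
It holds for a single chain with $f_n=f/b_n$ whenever $b_n\to\infty$.

\begin{theorem}\label{main}
Assume (\ref{N}), and let $L$ be a L\'evy process without negative jumps. The following are equivalent.

(a) $V_n\Rightarrow L$ in the $M_1$ topology.

(b) $S_{n,n}\Rightarrow L(1)$ and $S_{n,2n}\Rightarrow L(2)$.

(c) For every real $t$, $\E(e^{itS_{n,n}}\,|\,\xi_{n,0})\to\E e^{itL(1)}$ in probability.

\noindent If $L$ is a Brownian motion, they are also equivalent to

(d) $W_n\Rightarrow L$ in the $J_1$ topology.
\end{theorem}

Condition (b) concerns two marginal laws, and no joint convergence is assumed. The theorem of Peligrad and Utev follows from the case of a single chain, with $f_n=f/\sigma_n$ and Brownian $L$. For a single chain and an arbitrary normalization we obtain the following.

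\begin{corollary}\label{cor}
Consider one stationary reversible chain, a measurable function $f$ and positive numbers $b_n\to\infty$. Suppose that $S_n/b_n\Rightarrow L(1)$, where $L$ is a nondegenerate strictly $\alpha$-stable L\'evy process without negative jumps, $0<\alpha\le2$. Then the statements of Theorem \ref{main} hold for $f_n=f/b_n$ if and only if $b_{2n}/b_n\to2^{1/\alpha}$. They always hold if the chain is strongly mixing or positive Harris recurrent.
\end{corollary}

Thus, for a reversible Harris chain, every CLT with $b_n\to\infty$ is a functional CLT. The tightness part of Theorem \ref{main} holds without independence of the increments, and covers limits such as fractional Brownian motion.

\begin{theorem}\label{tight}
Assume (\ref{N}). Suppose that the finite dimensional distributions of $W_n$ converge to those of a c\`adl\`ag process $Z$ without negative jumps. Then:

(i) $V_n\Rightarrow Z$ in $M_1$. Also $W_n\Rightarrow Z$ in $M_1$, provided the negative parts satisfy $\max_{1\le k\le n}X_{n,k}^-\to0$ in probability.

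(ii) If $Z$ is continuous, then $\max_{1\le k\le n}|X_{n,k}|\to0$ in probability and $W_n\Rightarrow Z$ in $J_1$.
\end{theorem}

For uniformly integrable martingales, results of this kind are due to Loynes (1976) and Aldous (1989).

The examples in Section 3 show that Theorem \ref{main} is sharp in several respects. The condition at time $2n$ cannot be dropped. In (a) one cannot replace $V_n$ by $W_n$, or $M_1$ by $J_1$. Finally, if $L$ is any stable process with jumps of both signs, then (b) implies neither (a) nor (c). Up to a change of sign, the theorem therefore covers exactly those stable limits for which the equivalence is true.

\section{Proof of Theorems \ref{main} and \ref{tight}}

We omit the row index $n$ from $\xi$, $Q$, $f$, $X$, $S$ and $T$. Let $\mathcal P_k=\sigma(\xi_i,\ i\le k)$ and $Y_k=(X_{k-1}+X_k)/2$. Extend $T$ to all integers by $T_0=0$ and $T_k-T_{k-1}=Y_k$. By (\ref{N}), in limit statements about finitely many sums we may interchange $S$ and $T$, and add or delete a bounded number of terms.

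Let $\kappa_k(z)$ be the law of $T_k$ for the chain started at $z$. Given $\xi_j$, the past and the future are independent copies of the chain started at $\xi_j$. Since $Y_k$ is symmetric in $(\xi_{k-1},\xi_k)$, the increments $T_j-T_{j-k}$ and $T_{j+l}-T_j$ are conditionally independent given $\xi_j$, with laws $\kappa_k(\xi_j)$ and $\kappa_l(\xi_j)$. In particular,
\begin{equation}
\text{the law of }T_{k+l}\text{ is }\ \E\,[\kappa_k(\xi_0)*\kappa_l(\xi_0)].\label{refl}
\end{equation}
This reflection, with $k=l$, is the key observation of Peligrad and Utev (2016).

Each of (a) and (d) implies (b), because evaluation at $r$ is continuous on $D[0,r]$ in both topologies. Also (c) implies (b), by bounded convergence and (\ref{refl}) with $k=l=n$. In Step 1 below we show that (b) implies (c) and the convergence of the finite dimensional distributions. Steps 2--4 prove Theorem \ref{tight}, which then gives (a) and (d).

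We first need a maximal inequality. It is an analogue of the inequality of Montgomery-Smith (1993) for i.i.d.\ sums. Unlike the inequalities of Longla et al.\ (2012), it involves no moments and only the last sum. The counting argument in its proof was suggested by the linearity test of Blum et al.\ (1993).

\begin{lemma}\label{max}
For every stationary reversible chain, every measurable $f$, every $m\ge1$ and every $x>0$,
\[
\PP\Big(\max_{0\le k\le m}|T_k|>10x\Big)\le800\,\PP(|T_m|>x).
\]
\end{lemma}

\textbf{Proof of Lemma \ref{max}}. Put $\varepsilon=\PP(|T_m|>x)$. For $0\le k\le m$, let $A,A',B$ be conditionally independent given $\xi_0$, with laws $\kappa_k(\xi_0)$, $\kappa_k(\xi_0)$ and $\kappa_{m-k}(\xi_0)$. Both $A+B$ and $A'+B$ are distributed as $T_m$, while $A-A'$ is distributed as $T_{j+k}+T_{j-k}-2T_j$ for every $j$. Hence
\[
\PP(|T_{j+k}+T_{j-k}-2T_j|>2x)\le2\varepsilon .
\]
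Let $F$ be the $m$-periodic function on $\mathbb Z$ with $F(i)=T_i$ for $0\le i<m$. For $-m\le i<2m$, the difference $F(i)-T_i$ is zero or, up to sign, an increment of $T$ over $m$ steps. So $\PP(|F(i)-T_i|>x)\le\varepsilon$. Therefore, for $0\le j,k<m$, the inequality
\begin{equation}
|F(j+k)+F(j-k)-2F(j)|\le4x\label{mid}
\end{equation}
fails with probability at most $4\varepsilon$.

Call a residue $j$ modulo $m$ bad if (\ref{mid}) fails for at least $m/4$ values of $k$, and good otherwise. By Markov's inequality, a given residue is bad with probability at most $16\varepsilon$. By the same inequality, outside an event of probability at most $64\varepsilon$ there are fewer than $m/4$ bad residues.

In that case, let $j_1$ maximize and $j_2$ minimize $F$ among the good residues. For more than $m/2$ values of $k$, the residue $j_1-k$ is good and (\ref{mid}) holds at $(j_1,k)$. For these $k$ we have $F(j_1+k)\ge F(j_1)-4x$. In the same way, $F(i)\le F(j_2)+4x$ for more than $m/2$ residues $i$. Some residue satisfies both bounds, so $F(j_1)-F(j_2)\le8x$.

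Since $F(0)=0$, it follows that $\PP(|F(i)|>8x)\le(64+16+16)\varepsilon$ for every $i$. Thus
\[
\PP(|T_i|>9x)\le97\varepsilon,\qquad0\le i<2m .
\]

Now let $H=m^{-1}\sum_{i=0}^{2m-1}\mathbf 1\{|T_i|>9x\}$, so that $\E H\le194\varepsilon$, and define the probability measures
\begin{equation}
\rho_m(z)=\frac1m\sum_{l=0}^{m-1}\kappa_l(z).\label{rho}
\end{equation}
By the Markov property, for $0\le k\le m$,
\[
\rho_m(\xi_k)\{y:|T_k+y|>9x\}\le\E(H\,|\,\mathcal P_k).
\]
By Doob's inequality, the left side is smaller than $1/2$ for all these $k$, outside an event of probability at most $388\varepsilon$. Applying this to the reversed chain $(\xi_{m-i})_i$ gives the same conclusion with $T_m-T_k$ in place of $T_k$. Outside both exceptional events there is, for each $k$, a point $y$ such that
\[
|T_k+y|\le9x\quad\text{and}\quad|T_m-T_k+y|\le9x .
\]
Then $|2T_k-T_m|\le18x$. If also $|T_m|\le x$, we get $|T_k|\le10x$. The total exceptional probability is at most $777\varepsilon$. $\ \diamond$

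\bigskip

\textbf{Step 1}. Assume (b). We prove (c) and the convergence of the finite dimensional distributions.

Let $\mathbb D$ be the set of dyadic rationals in $[0,2]$. By Lemma \ref{max} with $m=2n$, the sequence $T_{[ns]}$ is tight for each $s\in\mathbb D$. A sequence of random probability measures on $\mathbb R$ is tight, for the weak topology, when the mean measures are tight. Hence every subsequence has a further subsequence along which
\[
(\kappa_{[ns]}(\xi_0))_{s\in\mathbb D}\Rightarrow(\nu_s)_{s\in\mathbb D},
\]
where the $\nu_s$ are random probability measures. Convolution is weakly continuous, so (\ref{refl}) and (\ref{N}) give $\E\nu_{s+s'}=\E(\nu_s*\nu_{s'})$ for $s,s'\in\mathbb D\cap[0,1]$.

Fix $\theta>0$. Since $L$ has no negative jumps, $\E e^{-\theta L(s)}=e^{s\psi}$ for all $s\ge0$, with a finite $\psi=\psi(\theta)$ (Sato, 1999, Theorem 25.17). Define
\[
\ell_s=\int e^{-\theta y}\nu_s(dy),\qquad\Phi(s)=\E\ell_s,
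\]
both with values in $(0,\infty]$. By Tonelli's theorem and the Cauchy--Schwarz inequality,
\[
\Phi(s+s')=\E(\ell_s\ell_{s'})\le\Phi(2s)^{1/2}\Phi(2s')^{1/2},\qquad s,s'\in\mathbb D\cap[0,1].
\]
So $G(s)=\log\Phi(s)-s\psi$ is midpoint convex on $\mathbb D$. By (b), $G(0)=G(1)=G(2)=0$. Repeated bisection shows that $G\le0$ on $\mathbb D$. On each dyadic grid, $G$ is then a finite convex sequence which attains its maximum at the interior point $1$. Hence $G\equiv0$, and
\[
\E\ell_s^2=\Phi(2s)=e^{2s\psi}=(\E\ell_s)^2,\qquad s\in\mathbb D\cap[0,1].
\]
Thus, almost surely, $\ell_s=e^{s\psi(\theta)}$ for all rational $\theta>0$. A Laplace transform which is finite on an open interval is continuous there and determines the measure. So $\nu_s$ is almost surely the law of $L(s)$. This limit is deterministic and does not depend on the subsequence. Therefore, for all real $t$,
\begin{equation}
\E\big|\E(e^{itT_{[ns]}}\,|\,\xi_0)-\E e^{itL(s)}\big|\to0,\qquad s\in\mathbb D\cap[0,1].\label{cond}
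\end{equation}
The case $s=1$ is (c).

Take dyadic times $0=s_0<s_1<\dots<s_p$ with gaps at most $1$. In the joint characteristic function of the increments $V_n(s_i)-V_n(s_{i-1})$, condition successively on $\mathcal P_{[ns_{p-1}]},\dots,\mathcal P_0$ and use (\ref{cond}). This gives the convergence of the finite dimensional distributions at all dyadic times. If $\delta$ is dyadic and $|s-s'|<\delta/2$, then by Lemma \ref{max},
\[
\limsup_n\PP(|V_n(s)-V_n(s')|>10x)\le800\,\PP(|L(\delta)|\ge x).
\]
The right side tends to $0$ with $\delta$, so the convergence extends to arbitrary times.

\bigskip

\textbf{Step 2}. From now on we assume only the hypotheses of Theorem \ref{tight}. For a function $z$ on $[0,r]$, let
\[
\omega^-(z,\delta)=\sup\{z(s)-z(s'):0\le s\le s'\le r,\ s'-s\le\delta\}.
\]
We show that
\begin{equation}
\lim_{\delta\to0}\limsup_n\PP(\omega^-(V_n,\delta)>x)=0\quad\text{for all }x>0.\label{down}
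\end{equation}
By stationarity and subadditivity it is enough to treat the indices in $I=\{n,\dots,2n\}$. The idea is to bound a fall of $T$ by a difference of conditional quantiles, once forward and once backward in time. The sum of these bounds over many quantile levels telescopes.

\textit{Random blocks.} Take a Poisson process of rate $\lambda$ on $\mathbb R$, independent of the chain. Cut the edge $\{k,k+1\}$ if there is a Poisson point in $[k/n,(k+1)/n)$. The edges are cut independently with equal probabilities, and $\mathbb Z$ splits into finite blocks. Let $k_-$ and $k_+$ be the first and last points of the block containing $k$, and call $\Delta_k=T_{k_+}-T_{k_-}$ the increment of that block. Let $N_y$ be the number of blocks which meet $I$ and have increment greater than $y$. For events depending on $n$ and $\lambda$, write
\[
\PP^*(B)=\limsup_{\lambda\to\infty}\limsup_{n\to\infty}\PP(B).
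\]
Then, for every $y>0$,
\begin{gather}
\PP^*\Big(\min_{k\in I}\Delta_k\le-y\Big)=0,\label{B1}\\
\lim_{m\to\infty}\PP^*(N_y\ge m)=0,\qquad\lim_{R\to\infty}\PP^*\Big(\max_{k\in I}\Delta_k>R\Big)=0.\label{B2}
\end{gather}
To see this, let $\tau_0<\dots<\tau_p$ be the Poisson points from the last one before $1$ to the first one after $2$. As $\lambda\to\infty$, their mesh tends to $0$ in probability, and they lie in $(0,3)$ with probability tending to $1$. Given such points, for large $n$ the blocks meeting $I$ are $\{[n\tau_{i-1}]+1,\dots,[n\tau_i]\}$, $1\le i\le p$. Their increments converge jointly in law to $Z(\tau_i)-Z(\tau_{i-1})$.

A c\`adl\`ag path on $[0,3]$ is bounded, and the number of nonoverlapping intervals on which it increases by at least $y$ has a finite bound. If the path has no negative jumps, it falls by less than $y$ on all sufficiently short intervals. The portmanteau theorem and Fatou's lemma now give (\ref{B1}) and (\ref{B2}).

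\textit{Conditional quantiles.} Let $\mathcal F_k$ be generated by $\mathcal P_k$ and the states, cut or uncut, of the edges $\{i-1,i\}$ with $i\le k$. We use Doob's inequality in the form
\begin{equation}
\PP\Big(\max_{k\in I}\PP(B\,|\,\mathcal F_k)\ge\eta\Big)\le\PP(B)/\eta .\label{doob}
\end{equation}
The variable $k_+-k$ is geometric, and independent of the $\sigma$-field generated by $\mathcal F_k$ and the whole chain. So, given $\mathcal F_k$, the law of $T_{k_+}-T_k$ is $\nu(\xi_k)$, where
\[
\nu(z)=(1-e^{-\lambda/n})\sum_{l\ge0}e^{-\lambda l/n}\kappa_l(z).
\]
For $0<\eta\le1/2$, put
\[
q_\eta(z)=\inf\{y:\nu(z)(-\infty,y]\ge\eta\},\qquad U_\eta(k)=T_k-T_{k_-}+q_\eta(\xi_k).
\]
Then $U_\eta(k)$ is $\mathcal F_k$-measurable and nondecreasing in $\eta$. For each $y$, almost surely,
\begin{equation}
U_\eta(k)\le y\quad\Longleftrightarrow\quad\PP(\Delta_k\le y\,|\,\mathcal F_k)\ge\eta .\label{quant}
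\end{equation}
Call $(j,k)$ admissible if $j\le k$ belong to $I$ and to the same block. We claim that, for $y\ne0$ and $0<\eta'\le1/2$,
\begin{equation}
\lim_{\eta\to0}\PP^*\big(U_{\eta'}(k)\le y<U_\eta(j)\text{ for some admissible }(j,k)\big)=0.\label{mono}
\end{equation}

Let $B$ be the event that $\Delta_j\le y<U_\eta(j)$ for some $j\in I$. On the $\mathcal F_k$-measurable event that $(j,k)$ is admissible and $U_\eta(j)>y$, the inequality $\Delta_k\le y$ implies $B$. If moreover $U_{\eta'}(k)\le y$, then $\PP(B\,|\,\mathcal F_k)\ge\eta'$ by (\ref{quant}). By (\ref{doob}), the event in (\ref{mono}) has probability at most $\PP(B)/\eta'$. It remains to bound $\PP^*(B)$.

If $y<0$, then $\PP^*(B)=0$ by (\ref{B1}). If $y>0$, mark a block at its first index $j\in I$ with $U_\eta(j)>y$, if there is one. The successive marking times are stopping times for $(\mathcal F_k)$. By (\ref{quant}), the probability that the $i$-th marked block exists and has increment at most $y$ is at most $\eta$. On $B$, either this happens for some $i\le m$, or $N_y\ge m$. So
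\[
\PP^*(B)\le m\eta+\PP^*(N_y\ge m).
\]
Letting $\eta\to0$ and then $m\to\infty$ proves (\ref{mono}).

\textit{Telescoping.} Fix $x,\varepsilon>0$. Choose $R>0$ with $\PP^*(\max_I\Delta_k>R)\le\varepsilon$, and an integer $M\ge R/x$. Choose a finite set $\Lambda\subset\mathbb R\setminus\{0\}$ which meets every open subinterval of $[-R,R]$ of length $x$. Using (\ref{mono}), choose successively $1/2=\eta_0>\eta_1>\dots>\eta_M>0$ so that the union of the events in (\ref{mono}), over $y\in\Lambda$ and $(\eta',\eta)=(\eta_{l-1},\eta_l)$ with $1\le l\le M$, has $\PP^*$ at most $\varepsilon$. By (\ref{B1}), (\ref{doob}) and (\ref{quant}),
\[
\PP^*\Big(\max_IU_{\eta_0}(k)>R\Big)\le2\varepsilon,\qquad\PP^*\Big(\min_IU_{\eta_M}(k)\le-R\Big)=0 .
\]
So, outside an event with $\PP^*\le3\varepsilon$, all the $U_{\eta_l}(k)$, $k\in I$, lie in $[-R,R]$, and $U_{\eta_l}(j)\le U_{\eta_{l-1}}(k)+x$ for all admissible $(j,k)$ and all $l$. It follows that
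\begin{gather}
q_{\eta_0}(\xi_k)-q_{\eta_M}(\xi_k)\le2R\quad\text{for }k\in I,\label{range}\\
T_j-T_k\le q_{\eta_{l-1}}(\xi_k)-q_{\eta_l}(\xi_j)+x\quad\text{for admissible }(j,k).\label{fw}
\end{gather}

The reflection $i\mapsto3n-i$ preserves $I$ and the joint law of the chain and the cuts. It exchanges the two ends of an interval and leaves the trapezoidal sum over that interval unchanged. Hence, outside another event with $\PP^*\le3\varepsilon$, for all $l$,
\begin{equation}
T_j-T_k\le q_{\eta_{l-1}}(\xi_j)-q_{\eta_l}(\xi_k)+x\quad\text{for admissible }(j,k).\label{bw}
\end{equation}
Add (\ref{fw}) and (\ref{bw}), sum over $l$, and use (\ref{range}). This gives $2M(T_j-T_k)\le4R+2Mx$. So $T_j-T_k\le3x$ for all admissible pairs, outside an event with $\PP^*\le6\varepsilon$.

Fix $\lambda$ for which the upper limit in $n$ of this exceptional probability is at most $7\varepsilon$. For small $\delta$, the Poisson points in $[1,2]$ are more than $\delta$ apart with probability at least $1-\varepsilon$. Then at most one cut edge separates two indices of $I$ at distance at most $\delta n$. The expected number of cut edges $\{i-1,i\}\subset I$ with $|Y_i|>x$ is at most $\lambda\PP(|Y_1|>x)$, which tends to $0$. Therefore
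\[
\limsup_n\PP\big(T_j-T_k>7x\text{ for some }j,k\in I\text{ with }0\le k-j\le\delta n\big)\le8\varepsilon,
\]
and (\ref{down}) follows.

\bigskip

\textbf{Step 3}. We prove part (i) of Theorem \ref{tight}. We use the standard criterion for $M_1$ convergence in $D[0,r]$ (Skorohod, 1956; Whitt, 2002, Theorems 11.6.6 and 12.12.3). Processes $Z_n$ whose finite dimensional distributions converge to those of $Z$ converge to $Z$ in $M_1$ if $\sup|Z_n|$ is tight and the following quantities tend to $0$ in probability, as $n\to\infty$ and then $\delta\to0$:
\begin{itemize}
\item the oscillations of $Z_n$ on $[0,\delta]$ and on $[r-\delta,r]$;
\item the supremum, over $s_1\le s\le s_2\le s_1+\delta$, of the distance from $Z_n(s)$ to the segment with ends $Z_n(s_1)$ and $Z_n(s_2)$.
\end{itemize}
For any function $z$ and any such $s_1,s,s_2$,
\[
z(s_1)-\omega^-(z,\delta)\le z(s)\le z(s_2)+\omega^-(z,\delta).
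\]
So the last supremum is at most $\omega^-(Z_n,\delta)$. The same inequalities bound $\sup|Z_n|$ by $\omega^-(Z_n,\delta)$ plus a maximum over a finite grid. They also bound the oscillation on an interval of length $\delta$ by $2\omega^-(Z_n,\delta)$ plus the absolute increment over that interval.

For $Z_n=V_n$ or $W_n$, that increment converges in law to $Z(\delta)$ by stationarity, and $Z(\delta)\to Z(0)=0$ almost surely. Thus (\ref{down}) gives $V_n\Rightarrow Z$ in $M_1$. Finally, for $j<k$,
\[
S_k-S_j=T_k-T_{j+1}+(X_{j+1}+X_k)/2 .
\]
Hence $\omega^-(W_n,\delta)\le\omega^-(V_n,\delta)+\max_{1\le k\le rn}X_k^-$, which gives the assertion about $W_n$.

\bigskip

\textbf{Step 4}. We prove part (ii). Let $Z$ be continuous. By Step 3, $V_n\Rightarrow Z$ in $J_1$. So the modulus
\[
w_n(\delta)=\max\{|T_k-T_j|:0\le j\le k\le2n,\ k-j\le\delta n\}
\]
tends to $0$ in probability as $n\to\infty$ and then $\delta\to0$. In particular $\max_{1\le k\le n}|Y_k|\to0$ in probability. Since $S_k-T_k=(X_k-X_0)/2$, it is enough, by stationarity, to prove that $\max_{0\le k\le n}|X_k|\to0$ in probability. What must be excluded is a run of large summands with alternating signs.

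For a function $g$ on the state space write $g_k=g(\xi_k)$, and let $\|\cdot\|$ be the norm in $\mathbb L^2(\PP)$. With $\rho_m$ as in (\ref{rho}), let
\[
u(z)=u^{t,m}(z)=\int e^{ity}\rho_m(z)(dy),\qquad t>0 .
\]
A similar average of characteristic functions, with geometric weights, is used by Brown et al.\ (2026) to build approximate solutions of the Poisson equation. For $0\le k\le n$ and $\delta\le1$ we have $|1-u^{t,\lceil\delta n\rceil}_k|\le\E(2\wedge tw_n(\delta)\,|\,\mathcal P_k)$. By Doob's inequality, for each $t$,
\begin{equation}
\lim_{\delta\to0}\limsup_n\PP\Big(\min_{0\le k\le n}|u^{t,\lceil\delta n\rceil}_k|<1/2\Big)=0.\label{good}
\end{equation}

\textit{A weighted estimate.} Put $d=e^{itY_1}u_1-u_0$. By the Markov property,
\[
\E(d\,|\,\xi_0)=m^{-1}\big(\E(e^{itT_m}|\,\xi_0)-1\big),
\]
which has modulus at most $2/m$. Also
\[
\big||u_1|-|u_0|\big|\le|d|,\qquad|d|^2=|u_1|^2-|u_0|^2-2\,\mathrm{Re}(\bar u_0d).
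\]
Let $\chi$ be a measurable function with values in $[0,1]$. Using the exchangeability of $(\xi_0,\xi_1)$ twice, we get
\begin{align*}
\E\chi_0^2(|u_1|^2-|u_0|^2)&=\tfrac12\E(\chi_0^2-\chi_1^2)(|u_1|^2-|u_0|^2)\\
&\le2\,\E\Big(\chi_0\,|\chi_1-\chi_0|\,\big||u_1|-|u_0|\big|\Big).
\end{align*}
Therefore $\|\chi_0d\|^2\le2\|\chi_1-\chi_0\|\,\|\chi_0d\|+4\|\chi_0\|^2/m$, and so
\begin{equation}
\|\chi_0d\|\le2\|\chi_1-\chi_0\|+2\|\chi_0\|/\sqrt m .\label{C1}
\end{equation}
The reversed variable $d^*=e^{itY_1}u_0-u_1$ satisfies $\|\chi_1d^*\|=\|\chi_0d\|$ and $|d^*|\le2$. Since $d+e^{itY_1}d^*=(e^{2itY_1}-1)u_0$, we obtain
\begin{equation}
\|\chi_0u_0\sin(tY_1)\|\le3\|\chi_1-\chi_0\|+2\|\chi_0\|/\sqrt m .\label{C2}
\end{equation}
Note that the right side does not depend on $t$.

\textit{Choice of the weight.} Fix $\varepsilon>0$. Choose $\delta$ so that the upper limit in (\ref{good}), with $t=1$, is at most $\varepsilon$, and let $v=u^{1,\lceil\delta n\rceil}$. Define
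\[
g=|\sin(f/2)|,\qquad\chi=|v|\,g .
\]
The function $|\sin|$ is even and subadditive, so $|g_1-g_0|\le|\sin Y_1|$. Applying (\ref{C1}) and (\ref{C2}) to $v$, with constant weight $1$, gives
\[
\|\chi_1-\chi_0\|\le\big\||v_1|-|v_0|\big\|+\|v_0\sin Y_1\|\le4/\sqrt{\delta n}.
\]
Moreover $\|\chi_0\|\to0$ by (\ref{N}).

Now take any $t>0$. Choose $\delta'$ so that the upper limit in (\ref{good}), for $t$ and $\delta'$, is at most $\varepsilon$, and let $u=u^{t,\lceil\delta'n\rceil}$. By (\ref{C2}),
\[
\limsup_n\sqrt n\,\|\chi_0u_0\sin(tY_1)\|\le12/\sqrt\delta .
\]
Let $\Gamma_k$ be the event that $|Y_k|\le1/t$ and that $|u|$ and $|v|$ are at least $1/2$ at both $\xi_{k-1}$ and $\xi_k$. Put $\gamma_k=(g_k^2-g_{k-1}^2)\mathbf 1_{\Gamma_k}$. We have $|g_1^2-g_0^2|\le(g_0+g_1)|Y_1|$ and, on $\Gamma_1$,
\[
g_0|Y_1|\le8t^{-1}\chi_0|u_0\sin(tY_1)|.
\]
The term $g_1|Y_1|$ is handled by exchangeability. Hence
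\begin{equation}
\limsup_n\sqrt n\,\|\gamma_1\|\le192/(t\sqrt\delta).\label{gam}
\end{equation}

\textit{Conclusion.} We apply the forward-backward decomposition of Lyons and Zheng (1988). Let $h(\xi_0)=\E(\gamma_1|\,\xi_0)$. Since $\gamma_k$ is an antisymmetric function of $(\xi_{k-1},\xi_k)$, we have $\E(\gamma_k|\,\xi_k)=-h_k$. In the identity
\[
2\sum_{j=1}^k\gamma_j=\sum_{j=1}^k(\gamma_j-h_{j-1})+\sum_{j=1}^k(\gamma_j+h_j)+(h_0-h_k),
\]
the first sum on the right consists of martingale differences and the second of reversed martingale differences. By Doob's inequality, their maximal absolute values over $1\le k\le n$ have norms at most $2\sqrt n\|\gamma_1\|$ and $3\sqrt n\|\gamma_1\|$. That of the last term has norm at most $2\sqrt n\|\gamma_1\|$. Thus
\[
\Big\|\max_{1\le k\le n}\Big|\sum_{j=1}^k\gamma_j\Big|\,\Big\|\le4\sqrt n\,\|\gamma_1\|.
\]
On $\Gamma_1\cap\dots\cap\Gamma_n$ these sums equal $g_k^2-g_0^2$. The complement of this event has probability at most $2\varepsilon+o(1)$. By (\ref{gam}), for $x>0$,
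\[
\limsup_n\PP\Big(\max_{1\le k\le n}|g_k^2-g_0^2|>x\Big)\le2\varepsilon+\frac{768^2}{x^2t^2\delta}.
\]
Here $\delta$ does not depend on $t$. Let $t\to\infty$ and then $\varepsilon\to0$. Together with (\ref{N}), this gives $\max_{0\le k\le n}|\sin(X_k/2)|\to0$ in probability.

So all the $|X_k|$, $0\le k\le n$, are uniformly close to $2\pi\mathbb Z$ with probability tending to $1$. Now $X_0\to0$ in probability, and $\big||X_k|-|X_{k-1}|\big|\le2|Y_k|$ is uniformly small. Hence they are all close to $0$. This completes the proofs of Theorems \ref{tight} and \ref{main}. $\ \diamond$

\section{Proof of Corollary \ref{cor} and Examples}

\textbf{Proof of Corollary \ref{cor}}. The variable $L(2)$ is distributed as $2^{1/\alpha}L(1)$. By the convergence of types theorem, (b) is therefore equivalent to $b_{2n}/b_n\to2^{1/\alpha}$.

If the chain is strongly mixing or positive Harris recurrent, then
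\begin{equation}
\lim_{m\to\infty}\ \sup_{|\varphi|\le1}\int\Big|\frac1m\sum_{j=1}^mQ^j\varphi-\int\varphi\,d\mu\Big|\,d\mu=0.\label{erg}
\end{equation}
In the first case this follows from the covariance inequality for bounded variables. In the second it follows from the convergence of the Ces\`aro means of $Q^j(z,\cdot)$ to $\mu$ in total variation (Meyn and Tweedie, 2009, Chapter 13).

Let $\varphi_n(\xi_0)=\E(e^{itS_n/b_n}|\,\xi_0)$. For fixed $j$ we have $(S_{n+j}-S_j-S_n)/b_n\to0$ in probability, so $\int|Q^j\varphi_n-\varphi_n|\,d\mu\to0$. By (\ref{erg}), $\varphi_n-\int\varphi_n\,d\mu\to0$ in $\mathbb L^1(\mu)$. Since $\int\varphi_n\,d\mu\to\E e^{itL(1)}$, statement (c) holds. $\ \diamond$

\bigskip

\textbf{Example 1: one time is not enough}. Let $L$ be nondegenerate, and take the constant chain $\xi_{n,k}=X_{n,k}=L(1)/n$. Then (\ref{N}) holds and $S_{n,n}=L(1)$, but (c) fails.

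\bigskip

\textbf{Example 2: the form of (a)}. On $\{0,1,-1\}$ let $f(z)=z$ and
\[
Q(0,1)=1-Q(0,0)=1/n,\qquad Q(1,0)=Q(1,-1)=1/2,\qquad Q(-1,1)=1 .
\]
The chain is reversible for the weights $1$, $2/n$, $1/n$, so (\ref{N}) holds. Each excursion from $0$ has the form $1,-1,1,\dots,-1,1$. Its sum is $1$, and the law of its length does not depend on $n$. Hence (b) holds with $L$ a Poisson process of rate $1$.

The jumps of $V_n$ have size at most $1/2$, so $V_n$ does not converge to $L$ in $J_1$. With probability tending to $1-e^{-1/2}$, the process $W_n$ has a jump of size $-1$ in $[0,1]$. Since $L$ is nondecreasing, $W_n$ does not converge to $L$ in $M_1$.

\bigskip

\textbf{Example 3: jumps of both signs}. For $0<\alpha<2$, the $\alpha$-stable L\'evy processes are given by $\E e^{itL(s)}=e^{s\Psi(t)}$ where, for $t>0$,
\[
\Psi(t)=-c\,t^\alpha+i\beta\,\zeta(t)+i\gamma t,\qquad|\beta|\le c,\quad\gamma\in\mathbb R .
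\]
Here $\zeta(t)=t^\alpha\tan(\pi\alpha/2)$ if $\alpha\ne1$, and $\zeta(t)=-(2/\pi)t\log t$ if $\alpha=1$. Suppose that $L$ has jumps of both signs, which means that $|\beta|<c$. Then, for small $a>0$ and every real $\vartheta$,
\[
\Psi_\vartheta(t)=\Psi(t)+ae^{i\vartheta}t^\alpha,\qquad t>0,
\]
is again an exponent of this form.

Let $\Theta$ be uniform on $[0,2\pi]$. Given $\Theta$, let $X_{n,k}$, $k\in\mathbb Z$, be i.i.d.\ with exponent $\Psi_\Theta/n$. The chain $\xi_{n,k}=(\Theta,X_{n,k})$ is stationary and reversible, and (\ref{N}) holds. By the mean value property of analytic functions,
\[
\E e^{itS_{n,k}}=e^{k\Psi(t)/n}\,\E\exp(ae^{i\Theta}t^\alpha k/n)=e^{k\Psi(t)/n},\qquad t>0 .
\]
So $S_{n,k}$ has exactly the law of $L(k/n)$ for every $k$, and (b) holds. However, $\E(e^{itS_{n,n}}|\,\xi_{n,0})=e^{\Psi_\Theta(t)}$ is not constant, so (c) fails. Also
\[
\E e^{it(2S_{n,n}-S_{n,2n})}=|e^{\Psi(t)}|^2\,\E e^{2at^\alpha\cos\Theta}>|e^{\Psi(t)}|^2=\E e^{it(2L(1)-L(2))},
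\]
so (a) fails. If $\Theta$ is resampled with probability $n^{-2}$ at each step, every row becomes a uniformly ergodic reversible chain, and all these limits are unchanged.

\section*{References}

\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\small
\item Aldous, D. (1989). Stopping times and tightness. II. \textit{Ann. Probab.} 17, 586--595.
\item Blum, M., Luby, M. and Rubinfeld, R. (1993). Self-testing/correcting with applications to numerical problems. \textit{J. Comput. System Sci.} 47, 549--595.
\item Brown, A., Rosenthal, J. S. and Zhou, Q. (2026). Markov chain CLTs: resolving open problems. arXiv:2609.07819.
\item Cuny, C. and Lin, M. (2026). Global central limit theorems for Markov chains with normal transition operators. arXiv:2610.02282.
\item Giraudo, D. and Voln\'y, D. (2014). A strictly stationary $\beta$-mixing process satisfying the central limit theorem but not the weak invariance principle. \textit{Stochastic Process. Appl.} 124, 3769--3781.
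\item Jara, M., Komorowski, T. and Olla, S. (2009). Limit theorems for additive functionals of a Markov chain. \textit{Ann. Appl. Probab.} 19, 2270--2300.
\item Kipnis, C. and Varadhan, S. R. S. (1986). Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions. \textit{Comm. Math. Phys.} 104, 1--19.
\item Longla, M., Peligrad, C. and Peligrad, M. (2012). On the functional central limit theorem for reversible Markov chains with nonlinear growth of the variance. \textit{J. Appl. Probab.} 49, 1091--1105.
\item Loynes, R. M. (1976). A criterion for tightness for a sequence of martingales. \textit{Ann. Probab.} 4, 859--862.
\item Lyons, T. J. and Zheng, W. (1988). A crossing estimate for the canonical process on a Dirichlet space and a tightness result. \textit{Ast\'erisque} 157--158, 249--271.
\item Meyn, S. and Tweedie, R. L. (2009). \textit{Markov Chains and Stochastic Stability}, 2nd ed. Cambridge University Press.
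\item Montgomery-Smith, S. J. (1993). Comparison of sums of independent identically distributed random vectors. \textit{Probab. Math. Statist.} 14, 281--285.
\item Peligrad, M. and Utev, S. (2016). On the invariance principle for reversible Markov chains. \textit{J. Appl. Probab.} 53, 593--599. arXiv:2207.13758.
\item Sato, K. (1999). \textit{L\'evy Processes and Infinitely Divisible Distributions}. Cambridge University Press.
\item Skorohod, A. V. (1956). Limit theorems for stochastic processes. \textit{Theory Probab. Appl.} 1, 261--290.
\item Szymanski, G. and Wunderlich, F. (2026). An Aldous-type tightness characterisation for the $M_1$ topology: replacing global modulus control by local control at stopping times. arXiv:2610.27900.
\item Whitt, W. (2002). \textit{Stochastic-Process Limits}. Springer.
\item Zhao, O., Woodroofe, M. and Voln\'y, D. (2010). A central limit theorem for reversible processes with nonlinear growth of variance. \textit{J. Appl. Probab.} 47, 1195--1202.
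\end{list}

\end{document}
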